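# A direct proof of the Duy–Shirai theorem on mean spectral measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duy and Shirai identified the mean spectral measure of the Jacobi matrix with i.i.d. Gaussian diagonal entries and i.i.d. chi off-diagonal entries. Earlier proofs pass through the Gaussian beta ensemble and its high-temperature limit. We give a short proof that uses neither. We weight the $n$th convergent of the matrix's continued fraction by a power of its last denominator. A Laplace transform calculation shows that the expectation is then independent of $n$, and comparing $n=1$ with $n\to\infty$ gives the mean Stieltjes transform.

## 1. Introduction

### The theorem

Let $J$ be a semi-infinite symmetric tridiagonal matrix with diagonal entries $a_1,a_2,\ldots\in\mathbb R$ and off-diagonal entries $b_1,b_2,\ldots>0$. If $\sum_j 1/b_j=\infty$, there is exactly one probability measure $\mu_J$ on $\mathbb R$ with

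$$\int \lambda^k\,\mu_J(d\lambda)=J^k(1,1),\qquad k=0,1,2,\dots$$

(see [17, Corollary 3.8.9]). It is called the *spectral measure* of $J$.

Fix $\alpha>0$ and consider two such matrices.

* The random matrix $J_\alpha$ has independent entries, with $a_j\sim\mathcal N(0,1)$ and $b_j\sim\chi_{2\alpha}/\sqrt2$. Equivalently, $b_j^2$ has the $\mathrm{Gamma}(\alpha)$ density $s^{\alpha-1}e^{-s}/\Gamma(\alpha)$ on $(0,\infty)$.
* The deterministic matrix $A_\alpha$ has $a_j=0$ and $b_j=\sqrt{\alpha+j}$.

Both satisfy $\sum_j1/b_j=\infty$, the first almost surely. The *mean spectral measure* is $\bar\mu_\alpha=\mathbb E\,\mu_{J_\alpha}$.

**Theorem** (Duy and Shirai [7]). *For every $\alpha>0$:*

*(i) $\bar\mu_\alpha$ is the spectral measure of $A_\alpha$.*

*(ii) $\bar\mu_\alpha$ has the density*

$$\frac{e^{-y^2/2}}{\sqrt{2\pi}}\,\frac1{|\hat f_\alpha(y)|^2},\qquad\text{where}\quad \hat f_\alpha(y)=\sqrt{\frac{\alpha}{\Gamma(\alpha)}}\int_0^\infty t^{\alpha-1}e^{-t^2/2+iyt}\,dt .$$

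This is the function $\hat f_\alpha$ of [7], since the additional constants written there multiply to $1$.

### Earlier proofs

Askey and Wimp [2] found the density of $\mu_{A_\alpha}$, the orthogonality measure of the associated Hermite polynomials. The main difficulty is to connect this measure with the random matrix. All proofs known to me do so in three stages.

1. They approximate $J_\alpha$ by the $N\times N$ tridiagonal model of Dumitriu and Edelman [5], with $N\beta=2\alpha$. The joint law of its eigenvalues and spectral weights turns the problem into one about the Gaussian beta ensemble.

2. They determine the limit of that ensemble as $N\to\infty$. Duy and Shirai use the duality $\beta\leftrightarrow4/\beta$ for moments [6], together with a second limit $\beta\to\infty$. One can instead derive a Riccati equation, or the equivalent moment recurrence, from Dyson Brownian motion [1, 15] or from loop equations [10]. Dunkl operators give another route [3].

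3. They identify the limit. Duy and Shirai prove a self-convolutive recurrence and quote its solution by Martin and Kearney [14]. In [1, 10], the Riccati equation is linearized and the correct parabolic cylinder function is selected by its asymptotics.

The shortest earlier route that I know combines [5], the Riccati equation and [2]. It needs the eigenvalue law in stage 1 and control of fluctuations to close the equation in stage 2.

Recently Nakano, Trinh and Trinh [16] proved that $\mu_{J_\alpha}$ is a Dirichlet process. Their proof takes both the Dumitriu–Edelman theorem and the limit of the ensemble as inputs.

### What is new

The contribution is the proof. Write $J^{[n]}$ for the upper left $n\times n$ block of $J$. We show that for all $x>0$ and all $n\ge1$,

$$\mathbb E\Big[(x+ia_n)^{-\alpha}\,\big(x+iJ_\alpha^{[n]}\big)^{-1}(1,1)\Big]=\mathbb E\big[(x+ia_1)^{-\alpha-1}\big].\tag{1}$$

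To my knowledge this identity, and the lemma in Section 3 from which it follows, are new. Letting $n\to\infty$ gives the Stieltjes transform of $\bar\mu_\alpha$ in closed form. This removes stages 1 and 2 and leaves no nonlinear equation to solve.

Parts (i) and (ii) then follow from a single integration-by-parts identity. These last steps are classical in method (compare [2] and the Wronskian argument in [1]), and we give them in full. No result from random matrix theory is used. The only special-function facts needed are Euler's gamma integral and the duplication formula.

The idea of solving a random continued fraction through an explicit invariant measure goes back to Dyson [8]; see also [9, 12, 13]. Here the invariant object is a complex weight tested against rational functions. The function $\mathbb E(x+ia_1)^{-\alpha}$ also occurs in the known Markov–Krein relation between the Gaussian and associated Hermite measures [11, 15], which we do not use.

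## 2. Notation and standard facts

**The Stieltjes transform.** For a probability measure $\mu$ on $\mathbb R$, put

$$S_\mu(z)=\int\frac{\mu(d\lambda)}{z+i\lambda},\qquad \operatorname{Re}z>0 .$$

This function is holomorphic. The convolution of $\mu$ with the Cauchy law of scale $\varepsilon$ has density $\pi^{-1}\operatorname{Re}S_\mu(\varepsilon-iy)$. Hence

$$\pi^{-1}\operatorname{Re}S_\mu(\varepsilon-iy)\,dy\longrightarrow\mu\quad\text{weakly as }\varepsilon\downarrow0.\tag{2}$$

By (2) and the identity theorem, the values $S_\mu(x)$ for $x>0$ determine $\mu$.

**The continued fraction.** Fix $x>0$ and let $H=\{w\in\mathbb C:\operatorname{Re}w\ge x\}$. For a matrix $J$ with $\sum_j 1/b_j=\infty$, put $\zeta_n=x+ia_n$ and $\gamma_n=b_n^2$. Define

$$h_1(w)=\frac1w,\qquad h_{n+1}(w)=h_n\Big(\zeta_n+\frac{\gamma_n}{w}\Big).$$

Each map $w\mapsto\zeta_n+\gamma_n/w$ sends $H$ into $H$. So $h_n$ is a rational function with $|h_n|\le1/x$ on $H$. It depends only on $(a_j,b_j)_{j<n}$. By the Schur complement formula,

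$$R_n:=h_n(\zeta_n)=\cfrac1{\zeta_1+\cfrac{\gamma_1}{\zeta_2+\cdots+\cfrac{\gamma_{n-1}}{\zeta_n}}}=\big(x+iJ^{[n]}\big)^{-1}(1,1).$$

Thus $R_n=S_{\mu_n}(x)$, where $\mu_n$ is the spectral measure of the finite matrix $J^{[n]}$ at the first basis vector.

The $k$th moment of $\mu_n$ equals $J^k(1,1)$ once $n>k$. Convergence of all moments to those of a measure determined by its moments implies weak convergence [4, Theorem 30.2]. So $\mu_n\to\mu_J$ weakly, and

$$R_n\longrightarrow S_{\mu_J}(x),\qquad |R_n|\le 1/x.\tag{3}$$

**The gamma integral.** All powers are principal powers. Euler's integral reads

$$w^{-p}=\frac1{\Gamma(p)}\int_0^\infty s^{p-1}e^{-sw}\,ds,\qquad p>0,\quad\operatorname{Re}w>0.\tag{4}$$

For $p>0$ define the entire function

$$F_p(z)=\frac1{\Gamma(p)}\int_0^\infty s^{p-1}e^{-zs-s^2/2}\,ds .$$

If $\zeta=x+ia$ with $a\sim\mathcal N(0,1)$, then $\mathbb E e^{-s\zeta}=e^{-xs-s^2/2}$. So (4) and Fubini's theorem give

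$$\mathbb E\,\zeta^{-p}=F_p(x)>0.\tag{5}$$

## 3. The mean Stieltjes transform

**Lemma.** *Let $\zeta,\zeta',\gamma$ be independent, with $\zeta$ and $\zeta'$ distributed as $x+i\mathcal N(0,1)$ and $\gamma\sim\mathrm{Gamma}(\alpha)$. For every rational function $h$ bounded on $H$,*

$$\mathbb E\big[\zeta^{-\alpha}\,h(\zeta'+\gamma/\zeta)\big]=\mathbb E\big[\zeta^{-\alpha}\,h(\zeta)\big].\tag{6}$$

*Proof.* We first prove (6) for the exponentials $h(w)=e^{-tw}$ with $t\ge0$. Put $g(t)=\mathbb Ee^{-t\zeta}=e^{-xt-t^2/2}$, and note that $g(t)g(s)e^{-st}=g(s+t)$.

On the left side of (6), averaging over $\zeta'$ gives the factor $g(t)$. Averaging over $\gamma$ gives the factor $(1+t/\zeta)^{-\alpha}$, by (4). Since $\zeta$ and $1+t/\zeta$ both have positive real part, $\zeta^{-\alpha}(1+t/\zeta)^{-\alpha}=(\zeta+t)^{-\alpha}$. Using (4) twice more, we find that the left side equals

$$\begin{aligned}
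g(t)\,\mathbb E(\zeta+t)^{-\alpha}
&=\frac1{\Gamma(\alpha)}\int_0^\infty s^{\alpha-1}g(t)g(s)e^{-st}\,ds\\
&=\frac1{\Gamma(\alpha)}\int_0^\infty s^{\alpha-1}g(s+t)\,ds
=\mathbb E\big[\zeta^{-\alpha}e^{-t\zeta}\big],
\end{aligned}$$

as required.

By partial fractions, a rational function bounded on $H$ is a linear combination of $1$ and functions $(w-c)^{-k}$ with $k\ge1$ and $\operatorname{Re}c<x$. The constant $1$ is the case $t=0$. For $(w-c)^{-k}$, integrate the exponential case against $t^{k-1}e^{ct}\,dt/\Gamma(k)$ and use (4). Fubini's theorem applies because $\zeta$ and $\zeta'+\gamma/\zeta$ lie in $H$, so both integrands have modulus at most $x^{-\alpha}t^{k-1}e^{-(x-\operatorname{Re}c)t}$. ∎

**Proposition.** *Identity (1) holds, and for every $x>0$,*

$$S_{\bar\mu_\alpha}(x)=\frac{F_{\alpha+1}(x)}{F_\alpha(x)}.\tag{7}$$

*Proof.* Take $J=J_\alpha$. The function $h_n$ is independent of $(\zeta_{n+1},\zeta_n,\gamma_n)$. Condition on $(a_j,b_j)_{j<n}$ and apply the Lemma to this triple. Since $\zeta_{n+1}$ and $\zeta_n$ have the same law, we get

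$$\mathbb E\big[\zeta_{n+1}^{-\alpha}R_{n+1}\big]
=\mathbb E\big[\zeta_{n+1}^{-\alpha}\,h_n(\zeta_n+\gamma_n/\zeta_{n+1})\big]
=\mathbb E\big[\zeta_n^{-\alpha}h_n(\zeta_n)\big]
=\mathbb E\big[\zeta_n^{-\alpha}R_n\big].$$

So this expectation does not depend on $n$. At $n=1$ it is $\mathbb E\,\zeta_1^{-\alpha-1}=F_{\alpha+1}(x)$. This proves (1).

Since $R_n$ is independent of $\zeta_{n+1}$, (5) gives $\mathbb E[\zeta_{n+1}^{-\alpha}R_n]=F_\alpha(x)\,\mathbb ER_n$. Subtracting,

$$\big|F_{\alpha+1}(x)-F_\alpha(x)\,\mathbb ER_n\big|
=\big|\mathbb E\big[\zeta_{n+1}^{-\alpha}(R_{n+1}-R_n)\big]\big|
\le x^{-\alpha}\,\mathbb E|R_{n+1}-R_n| .$$

By (3) and bounded convergence, the right side tends to $0$, and $\mathbb ER_n\to\mathbb E S_{\mu_{J_\alpha}}(x)=S_{\bar\mu_\alpha}(x)$. This proves (7). ∎

## 4. Proof of the Theorem

For $p>0$ and $z\in\mathbb C$, the $s$-derivative of $s^pe^{-zs-s^2/2}$ has integral zero over $(0,\infty)$. Dividing by $\Gamma(p+1)$ gives

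$$F_p(z)=zF_{p+1}(z)+(p+1)F_{p+2}(z).\tag{8}$$

### Part (i)

Fix $x>0$ and put $w_n=F_{\alpha+n-1}(x)/F_{\alpha+n}(x)>0$ for $n\ge1$. By (8),

$$w_n=x+\frac{\alpha+n}{w_{n+1}},\qquad\text{and hence}\qquad x\le w_n\le x+\frac{\alpha+n}{x}.$$

Now form $h_n$ and $R_n$ for $J=A_\alpha$, where $\zeta_n=x$ and $\gamma_n=\alpha+n$. The recursion for $w_n$ gives $h_{n+1}(w_{n+1})=h_n(w_n)$. So $h_n(w_n)=1/w_1$ for every $n$.

The function $h_n$ is monotone on $(0,\infty)$, being a composition of monotone maps. Therefore $1/w_1$ lies between

$$h_n(x)=R_n\qquad\text{and}\qquad h_n\Big(x+\frac{\alpha+n}x\Big)=R_{n+1}.$$

By (3), both tend to $S_{\mu_{A_\alpha}}(x)$. Together with (7), this gives

$$S_{\mu_{A_\alpha}}(x)=1/w_1=S_{\bar\mu_\alpha}(x)\qquad\text{for all }x>0.$$

Hence $\bar\mu_\alpha=\mu_{A_\alpha}$. ∎

### Part (ii)

For real $y$, put $u(y)=F_\alpha(-iy)$ and $v(y)=F_{\alpha+1}(-iy)$. Then $\hat f_\alpha=\sqrt{\Gamma(\alpha+1)}\,u$.

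Differentiation under the integral gives $F_p'=-pF_{p+1}$. With (8), this yields

$$u'=i\alpha v,\qquad v'=iu-yv,$$

and therefore

$$(v\bar u)'=-y\,v\bar u+i\big(|u|^2-\alpha|v|^2\big).$$

So $W=\operatorname{Re}(v\bar u)$ satisfies $W'=-yW$, and $W(y)=W(0)e^{-y^2/2}$.

Since $F_p(0)=2^{p/2-1}\Gamma(p/2)/\Gamma(p)$, the duplication formula $\Gamma(\frac\alpha2)\Gamma(\frac{\alpha+1}2)=2^{1-\alpha}\sqrt\pi\,\Gamma(\alpha)$ gives

$$W(0)=F_\alpha(0)F_{\alpha+1}(0)=\frac{\sqrt{\pi/2}}{\Gamma(\alpha+1)} .$$

In particular $W>0$ everywhere, so $u$ has no real zeros.

By (7) and the identity theorem, $F_\alpha S_{\bar\mu_\alpha}=F_{\alpha+1}$ on $\operatorname{Re}z>0$. Both $F_\alpha$ and $F_{\alpha+1}$ are entire, and $F_\alpha$ has no zeros on the imaginary axis. Hence, as $\varepsilon\downarrow0$,

$$\frac1\pi\operatorname{Re}S_{\bar\mu_\alpha}(\varepsilon-iy)\longrightarrow
\frac1\pi\operatorname{Re}\frac{v(y)}{u(y)}
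=\frac{W(y)}{\pi|u(y)|^2}
=\frac{e^{-y^2/2}}{\sqrt{2\pi}}\,\frac1{|\hat f_\alpha(y)|^2},$$

uniformly for $y$ in compact sets. Integrate against any continuous function of compact support and compare with (2). This shows that $\bar\mu_\alpha$ is absolutely continuous with the stated density. ∎

## 5. Remarks

Neither remark is needed for the proof.

**Higher moments.** For each integer $k\ge1$, the function $h_n^k$ is also rational and bounded on $H$. The proof of the Proposition therefore applies with $R_n^k$ in place of $R_n$, and gives

$$\mathbb E\big[\zeta_n^{-\alpha}R_n^k\big]=F_{\alpha+k}(x),\qquad
\mathbb E\big[S_{\mu_{J_\alpha}}(x)^k\big]=\frac{F_{\alpha+k}(x)}{F_\alpha(x)} .$$

By (8), these moments obey the three-term recurrence whose coefficients $\alpha+1,\alpha+2,\dots$ define $A_\alpha$. This explains how growing coefficients arise from an i.i.d. matrix.

**Where the weight comes from.** As motivation for the Lemma, consider the complex weight

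$$s^{\alpha-1}\exp\big(-sw+\tfrac12(w-x)^2\big),\qquad s>0,\quad w\in x+i\mathbb R .$$

For fixed $w$ it is a gamma weight of rate $w$, which formally means $s=\gamma/w$. For fixed $s$ it is a Gaussian weight centred at $x+s$, which formally means $w=\zeta'+s$. Resampling $s$ and then $w$ is thus one step $w\mapsto\zeta'+\gamma/w$ of the continued fraction. This step should preserve the $w$-marginal, which is proportional to $w^{-\alpha}$ times the law of $\zeta$. The Lemma is the rigorous form of that statement.
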